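# Phase separation at low density in the neutral Falicov-Kimball model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Falicov-Kimball model on the square lattice with as many electrons as ions and a strong attraction $U$. Phase separation had been proved on the density intervals $(1/6,2/11)$, $(1/5,2/9)$ and $(2/9,1/4)$, and Kennedy asked whether it holds for most densities. We prove that at low density it does. Fix any sufficiently large $U$ outside a discrete set. For every sufficiently small density $\rho$, each ground state in an $L$ by $L$ square consists of domains of Bravais lattices, separated by walls containing $O(L)$ sites. There is a periodic ground state exactly when $1/\rho$ belongs to a certain infinite set of integers of density zero. At all other small densities there is phase separation.

## 1. Introduction

In the spinless Falicov-Kimball model, itinerant electrons share a lattice with static classical particles called ions. A site holds at most one particle of each kind, and the two kinds attract when they are on the same site. The Hamiltonian is

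$$H=\sum_{|x-y|=1}c_x^\dagger c_y-4U\sum_x c_x^\dagger c_xV_x, \tag{1.1}$$

where $V_x\in\{0,1\}$ is the ion occupation number and the first sum is over ordered pairs of neighbors. We work on the square lattice with $U$ large and positive, and with $N$ ions and $N$ electrons. A ground state is an arrangement of the ions that minimizes the lowest electronic energy.

The rigorous results are reviewed in [6]. In one dimension the large $U$ ground state at a rational density is the most homogeneous periodic configuration [12]. At density $1/2$ it is the checkerboard in every dimension [2, 11]. In two dimensions periodic ground states are known at densities $1/3$, $1/4$ and $1/5$ [5, 9], at $2/9$ [10], and at $1/6$ and $2/11$ [7]. They are also known at rational densities in $[1/3,2/5]$ [8] and at the densities $1/(n^2+(n+1)^2)$ (see [6]), with a lower bound on $U$ that depends on the density.

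Kennedy [10], building on the tilings of Watson [17], proved that on $(1/5,2/9)$ and $(2/9,1/4)$ the ground state is instead a mixture of two periodic phases. Haller [7] proved the same on $(1/6,2/11)$. To our knowledge these are the only intervals where phase separation has been established for the neutral model on the square lattice. Kennedy asked whether it holds for most densities. Haller and Kennedy [8] asked for a way to decide between periodicity and phase separation without extensive perturbative calculations.

In this paper we show that, at fixed coupling, phase separation occurs at all small densities apart from a sparse sequence. By a sublattice we mean a subgroup of $\mathbb Z^2$ of finite index. Its density is the reciprocal of its index.

**Theorem 1.** *There are a constant $U_0$ and a set $\mathcal E\subset[U_0,\infty)$, with finitely many points in each bounded interval, such that the following holds for $U\ge U_0$, $U\notin\mathcal E$. There are $\rho_0>0$ and an infinite set $\mathcal N$ of positive integers, of density zero, and for each $\rho\in(0,\rho_0)$ there are a finite family $\mathcal L$ of sublattices and a constant $C$, with these properties. Let $\Lambda$ be an $L$ by $L$ square with free or periodic boundary conditions, containing $N$ ions and $N$ electrons, where $|N-\rho L^2|\le L$.*

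*(a) For every ground state there is a set $\Lambda_0$ of at most $CL$ sites such that, on each connected component of $\Lambda\setminus\Lambda_0$, the ions agree with a translate of a member of $\mathcal L$.*

*(b) If $1/\rho\notin\mathcal N$, no member of $\mathcal L$ has density $\rho$. The components carrying sublattices of density greater than $\rho$ together contain at least $L^2/C-CL$ sites, and so do those carrying sublattices of density less than $\rho$. No periodic configuration of density $\rho$ attains the infinite volume ground state energy per site.*

*(c) If $1/\rho\in\mathcal N$, that energy is attained by a sublattice of density $\rho$.*

Thus phase separation holds on infinitely many intervals, which fill $(0,\rho_0)$ up to a sequence tending to zero. It even holds at most of the densities $1/q$. This is unrelated to the segregation proved in [4], which concerns unequal numbers of ions and electrons.

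The set $\mathcal E$ is defined in (2.7), and we do not know what happens there. We do not list the phases: they are the minimizers in (2.10). The proof gives no value for $\rho_0(U)$, and it says nothing about densities above $\rho_0(U)$.

We end the introduction with a sketch of the proof. In place of the series in $1/U$ we expand in scatterings of an electron between ions. The leading term is a pair repulsion that decays like $e^{-2m(x)}$ for an explicit norm $m$. We triangulate the ions and find that almost all triangles must be close in shape to the smallest equilateral triangle for this norm. That triangle is isosceles, with its base along a lattice diagonal.

The main step is to show that two adjacent triangles of nearly minimal energy must form a parallelogram. One can lengthen one leg and shorten the other by a small amount without changing the area to leading order. So the two legs must be balanced, and more finely than the displacement of a single vertex can preserve. The one kind of displacement that escapes this argument is excluded by convexity. Different sublattices therefore cannot meet without a wall, much as Kennedy's vertices of types A and B cannot be adjacent.

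The final variational argument follows [10]. The use of a saturated packing and its triangulation is classical [3, 16]. Mazel, Stuhl and Suhov [14] used minimal lattice triangles to find the ground states of hard discs on $\mathbb Z^2$. They identified the sharing of a side by different minimal triangles, or sliding, as the obstruction to crystalline order. The norm $m$ is familiar from the decay of the lattice Green function [15].

## 2. Proof of phase separation

Put $\gamma=4U$. We label the site $(i,j)$ by $u=i+j$ and $v=i-j$, and write all vectors and gradients in these coordinates. The lattice then consists of the integer pairs with $u\equiv v \pmod 2$. Its point symmetries change the signs of $u,v$ and exchange them. We write $|x|=|i|+|j|=\max(|u|,|v|)$. Areas are measured in the original coordinates.

Let $T$ be the hopping matrix on the infinite lattice and $G_z(x)=(z-T)^{-1}(x,0)$. In a nearest neighbor walk $u$ and $v$ each change by $\pm1$ independently, so for $|z|>4$

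$$G_z(x)=\sum_{n\ge|x|,\ n\equiv u\ (2)}z^{-n-1}\binom{n}{(n+u)/2}\binom{n}{(n+v)/2}. \tag{2.1}$$

For a finite set $X$ of ions, $T-\gamma V$ has $|X|$ eigenvalues within $4$ of $-\gamma$, and the rest of its spectrum lies in $[-4,4]$. Let $H(X)$ be the sum of these eigenvalues. For a single ion we call the eigenvalue $-z_0$. Then $\gamma G_{z_0}(0)=1$ and $|z_0-\gamma|\le4$. Set $K=\log z_0$ and

$$m(x)=\max\{p_1u+p_2v:\ 4\cosh p_1\cosh p_2\le z_0\}.$$

The constraint set is bounded by an analytic curve of positive curvature. So $m$ is a strictly convex norm, analytic away from $0$. The maximizer is $\nabla m(x)$, and it satisfies $(u,v)=n(x)(\tanh p_1,\tanh p_2)$ for some $n(x)>|x|$. From now on lengths, distances and circles refer to $m$.

For $|t|\le1$ let

$$h(t)=\inf_p\,[\log(2\cosh p)-pt]=\log2-\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)}.$$

The first expression shows that

$$m(x)=\min_{n\ge|x|}\ n\,[K-h(u/n)-h(v/n)], \tag{2.2}$$

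with the minimum at $n=n(x)$. Since $0\le h\le\log 2$, we have $(K-\log4)|x|\le m(x)\le K|x|$.

A *cycle* is a sequence of sites $\omega=(x_1,\dots,x_k)$ with $k\ge2$ and $x_{i+1}\ne x_i$, where $x_{k+1}=x_1$. Its steps are the pairs $\{x_i,x_{i+1}\}$, and its length is $\sum_i m(x_{i+1}-x_i)$.

**Lemma 1.** *For large $U$ there is a function $J$ on cycles, invariant under translations and lattice symmetries, such that*

$$H(X)=-z_0|X|+\sum_{\omega\subset X}J(\omega).$$

*Let $\phi(x)=2J(0,x)$ be the pair interaction. Then:*

*(a) The sum of $|J|$ over cycles through a given site with length at least $\ell$ is at most $\gamma e^{-0.9\ell}$.*

*(b) We have $\phi(x)>0$. The sum of $|J|$ over cycles with $k\ge3$ that have $\{0,x\}$ as a shortest step is at most $\phi(x)/2$.*

**Proof:** Changing signs on one of the two checkerboard sublattices turns $T-\gamma V$ into $-(T+\gamma V)$. The eigenvalues of $T+\gamma V$ inside the contour $|z-\gamma|=\gamma/2$ are, with multiplicity, the zeros of

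$$\det(1-\gamma G_z|_X)=(1-\gamma G_z(0))^{|X|}\det(1-t(z)G_z^\circ),\qquad t(z)=\frac{\gamma}{1-\gamma G_z(0)}.$$

Here $G_z^\circ$ is the off-diagonal part of the matrix $G_z(x-y)$, $x,y\in X$.

On the contour, (2.1) gives $|t|\le4\gamma$ and $|G_z(x)|\le(4/\gamma)(8/\gamma)^{|x|}$. Hence $|tG_z(x)|\le b(x):=(128/\gamma)^{|x|}$ for $x\ne0$. For large $U$,

$$\sum_{x\ne0}b(x)e^{0.9m(x)}\le\frac1{10}. \tag{2.3}$$

So the logarithm of the last determinant can be expanded in powers of $tG_z^\circ$. The argument principle and an integration by parts give the stated formula, with

$$J(\omega)=-\frac1{2\pi ik}\oint t(z)^k\prod_{i=1}^kG_z(x_{i+1}-x_i)\,dz,\qquad |J(\omega)|\le\frac{\gamma}{2k}\prod_{i=1}^k b(x_{i+1}-x_i).$$

The factor $1/k$ compensates for the choice of the position of a given site or step in the cycle. Summing over the steps with (2.3) proves (a). It also bounds the sum in (b) by $\gamma\sum_{k\ge3}10^{-k}e^{-0.9km(x)}$, which is at most $\gamma(4/z_0)^{2.7|x|}$.

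Inside the contour,

$$s(z):=(z-z_0)t(z)=\frac{z-z_0}{G_{z_0}(0)-G_z(0)}=zz_0\,(1+O(\gamma^{-2})).$$

Taking the residue at $z_0$, we get

$$\phi(x)=-\frac{d}{dz}\big[s(z)^2G_z(x)^2\big]_{z=z_0}=\frac{2s(z_0)^2}{z_0}\,G_{z_0}(x)^2\,(\langle n\rangle_x+\theta). \tag{2.4}$$

Here $\langle n\rangle_x\ge|x|$ is the mean of $n$ with the terms of (2.1) as weights, and $\theta=O(\gamma^{-2})$ does not depend on $x$. Since $G_{z_0}(x)\ge z_0^{-|x|-1}$, we have $\phi(x)\ge z_0^{1-2|x|}$ for large $U$. This proves (b). ∎

The next lemma is a weak form of Ornstein-Zernike asymptotics (compare [15]). We include the short proof.

**Lemma 2.** *For fixed large $U$, $\log\phi(x)=-2m(x)+O(\log(2+|x|))$. If $|x|\to\infty$ and $|y|=o(|x|)$, then*

$$\log\phi(x+y)-\log\phi(x)=-2\nabla m(x)\cdot y+o(|y|). \tag{2.5}$$

**Proof:** We use $e^{nh(u/n)}/(n+1)\le\binom n{(n+u)/2}\le e^{nh(u/n)}$. Up to polynomial factors, the $n$th term of (2.1) at $z_0$ is therefore $e^{-\psi(n)}$, where $\psi$ is the function minimized in (2.2). This function is strictly convex in $n$, homogeneous in $(n,x)$, and at least $n(K-\log4)$.

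It follows that $\log G_{z_0}(x)=-m(x)+O(\log(2+|x|))$. Also, for each $\delta>0$, the terms with $|n-n(x)|>\delta|x|$ form an exponentially small fraction of the sum, uniformly in the direction of $x$. In particular $\langle n\rangle_x=n(x)(1+o(1))$. With (2.4) this proves the first claim.

Let $y=(\pm1,\pm1)$ be a single step and $p=\nabla m(x)$. For $n=n(x)+o(|x|)$ we have $u/n=\tanh p_1+o(1)$ and $v/n=\tanh p_2+o(1)$. So the ratio of the $(n+1)$st term for $x+y$ to the $n$th term for $x$ is

$$z_0^{-1}(2\cosh p_1)(2\cosh p_2)e^{-p\cdot y}+o(1)=e^{-p\cdot y}+o(1).$$

By (2.4) this gives (2.5) for a single step. For general $y$, add these estimates along a path of $|y|$ steps. ∎

We turn to the geometry of the norm. For a triangle $\tau$ let $q(\tau)$ be twice its area. If the vertices are lattice sites, $q(\tau)$ is the index of the sublattice $\Gamma_\tau$ generated by the sides. Let $\Delta$ be the minimum of $q$ over triangles with all sides of length $1$. We call the minimizers *optimal*.

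**Lemma 3.** *For large $U$ the optimal triangle is unique up to translations and lattice symmetries. It is the triangle $\tau_0$ with vertices $0$ and $e_\pm=(W,\pm B/2)$, where $KW\to1$ and $KB\to1$ as $U\to\infty$.*

**Proof:** Put $\epsilon=1/K$. In this proof $o(\cdot)$ refers to $U\to\infty$. For $x=(1,t)$ with $|t|\le1$, the minimum in (2.2) occurs at $n=1+O(\epsilon)$. Hence $m(1,t)=K-h(t)+o(1)$ uniformly.

For $|t|\le0.9$ the error tends to zero in $C^2$. Indeed $m(1,t)=p_1+p_2t$, where

$$\tanh p_2=t\tanh p_1,\qquad p_1-K=-\log(2\cosh p_2)-\log(1+e^{-2p_1}).$$

By the implicit function theorem $p_1-K$ and $p_2$ are analytic in $(t,z_0^{-2})$ near $z_0^{-2}=0$.

Rescale so that the sides have length $K$. In the cone $|v|\le u$, the circle $m=K$ is given by $u=1+\epsilon h(v/u)+o(\epsilon)$. For $|v|\le0.8$ it is a graph $u=1+\epsilon h_\epsilon(v)$, with $h_\epsilon\to h$ in $C^2$.

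After a lattice symmetry, two of the three sides can be oriented so as to lie in this cone. Call them $(u_\pm,v_\pm)$, with $v_+\ge v_-$. Their sum is too long to be the third side, so the third side is their difference. Since $u_+-u_-=O(\epsilon)$, we get $v_+-v_-=1+\epsilon h(0)+o(\epsilon)$. Thus $v_+=t+O(\epsilon)$ and $v_-=t-1+O(\epsilon)$ for some $t\in[0,1]$, and

$$2q=u_-v_+-u_+v_-=1+\epsilon\,[h(0)+g(t)+o(1)],\qquad g(t)=(1-t)h(t)+t\,h(1-t). \tag{2.6}$$

Let $\sigma=t(1-t)$ and $\pi_j=t^j+(1-t)^j$. The series for $h$ gives

$$g=\log2-\sum_{k\ge1}\frac{\sigma\,\pi_{2k-1}}{2k(2k-1)}.$$

We have $\pi_1=1$. For $j\ge3$, the binomial theorem gives

$$\sigma\,\Big|\frac{d\pi_j}{d\sigma}\Big|=j\sum_{i=1}^{j-1}t^i(1-t)^{j-i}\le1,$$

so $d(\sigma\pi_j)/d\sigma\ge-1$. Since $\sum_{k\ge2}1/(2k(2k-1))=\log2-1/2$, it follows that

$$g(t)-g(1/2)\ge(1-\log2)(t-1/2)^2.$$

So every minimizer has $t=1/2+o(1)$, and $g''(1/2)>0$.

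Near $t=1/2$ the triangles are the solutions of

$$u_\pm=1+\epsilon h_\epsilon(v_\pm),\qquad v_+-v_-=1+\epsilon h_\epsilon(u_+-u_-).$$

They form a smooth curve parametrized by $\delta=(v_++v_-)/2$. Along it (2.6) holds with $t=1/2+\delta$ and with an error that tends to zero in $C^2$. So $q$ is strictly convex in $\delta$ on a fixed neighborhood of $0$. It is even in $\delta$ by reflection symmetry, and its minimum is therefore at $\delta=0$. ∎

Let $e_0=e_+-e_-=(0,B)$, and write

$$\nabla m(e_\pm)=(P,\pm Q),\qquad \nabla m(e_0)=(0,P_0).$$

Then $\tanh Q/\tanh P=B/2W\to1/2$. Hence $Q\to\frac12\log3$, while $P$ and $P_0$ are $K+O(1)$. We fix $U_0$ so that for $U\ge U_0$ the lemmas above hold and

$$P>3Q>0,\qquad 1<\frac{2W+B}{2W-B}<e^{2P_0}.$$

We also require that every nonzero vector of the lattice generated by $\tau_0$, other than $\pm e_+,\pm e_-,\pm e_0$, have length at least $1.4$. This holds for large $U$, because such a vector has $|u|\ge2W$ or $|v|\ge3B/2$. Define

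$$\mathcal E=\{U\ge U_0:\ P/Q\text{ is an integer}\}. \tag{2.7}$$

The ratio $W/B$ solves $m(W/B,1/2)=m(0,1)$, so it is analytic in $U$ by the implicit function theorem. Thus $P/Q$ is analytic in $U$, and it tends to infinity. It follows that $\mathcal E$ has finitely many points in each bounded interval.

From now on $U\notin\mathcal E$ is fixed, and constants may depend on it. One of the numbers $\pm(P+Q+2jQ)$, $j\in\mathbb Z$, lies strictly between $0$ and $Q$. So there is a lattice vector $(u_*,v_*)$ with

$$\zeta:=Pu_*+Qv_*\in(0,Q). \tag{2.8}$$

This is the only use of the condition $U\notin\mathcal E$.

We need two standard facts about smooth strictly convex norms in the plane [1, 13].

- Two distinct circles, of any radii, meet in at most two points.
- A nonempty periodic point set has a periodic Delaunay triangulation. This is a triangulation of the plane, with the given points as vertices, in which each triangle is inscribed in a circle with none of the points in its interior.

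For the second, one takes the convex hulls of the points on each empty circle through at least three of them, and subdivides these polygons periodically.

If $a,b,c$ are the vertices of an optimal triangle, we call the triangle with vertices $a,\ b,\ b+c-a$ *flat*. It has $q=\Delta$ and is inscribed in the unit circle about $c$. Two of its sides have length $1$, and the third has length at least $1.4$. The next lemma is a version, with the cases of equality, of the estimate behind the packing theorem of [16].

**Lemma 4.** *If a triangle has sides of length at least $1$ and is inscribed in a circle of radius at most $1$, then $q\ge\Delta$. Equality holds only if it is optimal or flat.*

**Proof:** After shrinking the triangle if necessary, we may assume that its vertices are $0,e,x$ with $m(e)=1$. Choose $y$ on the same side of the line $\mathbb Re$ as $x$, with $m(y)=m(y-e)=1$. Use coordinates $(\alpha,\beta)$ in the basis $e,y$. We will show that $x$ has $\beta\ge1$, with equality only for $x=y$ or $x=y\pm e$. This proves the lemma.

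The circumscribed disc $D$ and the unit disc $D'$ about $y$ both have $0$ and $e$ on their boundaries. Their parts in $\beta\ge0$ are therefore nested. If $x\notin D'$, then $D$ contains the points $y\pm e$ of $D'$. These are at distance $2$, which forces $D=D'$, a contradiction. Thus $m(x-y)\le1$.

The unit circle about $0$ passes through $(\pm1,0)$, $(0,\pm1)$ and $\pm(-1,1)$. Suppose that $x=(\alpha,\beta)$ with $0<\beta<1$. By strict convexity, the segment $-1\le\alpha\le1-\beta$ at height $\beta$ lies in the open unit disc. Since $m(x)\ge1$ and $m(x-e)\ge1$, we must have $\alpha<-1$ or $\alpha>2-\beta$.

On the other hand, the line through $(-1,0),(-1,1)$ and the line through $(1,0),(0,1)$ meet the unit disc only at nonnegative heights. The point $x-y=(\alpha,\beta-1)$ lies in the disc at a negative height, so it is on the same side of both lines as $(0,-1)$. This gives $-1<\alpha<2-\beta$, a contradiction.

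If $\beta=1$, then $m(x-y)\le1$ gives $|\alpha|\le1$. Strict convexity excludes $0<|\alpha|<1$. ∎

We now introduce a pressure $\lambda>0$ and a length $R$ by

$$\lambda=e^{-2R}. \tag{2.9}$$

Until the proof of Theorem 1, $o(\cdot)$ refers to $\lambda\to0$. For a sublattice $\Gamma$ let $q(\Gamma)$ be its index. Let $e(\Gamma)$ be the sum of $J$ over cycles in $\Gamma$ that start at $0$. This is the interaction energy per ion, and it is nonnegative by Lemma 1(b). Define

$$f=f(\lambda)=\min_\Gamma\,[e(\Gamma)+\lambda q(\Gamma)]. \tag{2.10}$$

The minimum is attained because there are finitely many sublattices of each index. For a triangle with vertices in the lattice put $F(\tau)=e(\Gamma_\tau)+\lambda q(\tau)$, so that $F(\tau)\ge f$.

Call a triangle *admissible* if its sides have length at least $R-\sqrt R$ and it is inscribed in a circle of radius at most $R+2\sqrt R$. Call it *good* if the vertices of $\tau/R$ are at distance less than $\eta$ from those of an optimal triangle. Define *nearly flat* in the same way using flat triangles, and call all other triangles *rough*. We fix $\eta$ so small that the following hold for large $R$.

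1. The sides of a good triangle have lengths between $0.8R$ and $1.2R$. All other nonzero vectors of $\Gamma_\tau$, apart from the negatives of the sides, are longer than $1.3R$.
2. A nearly flat triangle has two sides shorter than $1.2R$ and one longer than $1.3R$.
3. In a Delaunay triangulation by admissible triangles, the neighbor of a nearly flat triangle across its long side is rough.

To justify the third property, note that the neighbor cannot be good. Suppose it is nearly flat for a sequence with $\eta\to0$ and $R\to\infty$. After rescaling, the first triangle tends to a flat triangle $a,b,b+c-a$, and its circumscribed circle tends to the unit circle about $c$. The third vertex of the neighbor tends to a point at distance $1$ from both $a$ and $b+c-a$. The only such points are $b$ and $c$, and it lies on the side of $c$. So the circumscribed circle is not empty, a contradiction.

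By Lemma 4 and compactness there is $\kappa>0$ such that, for admissible triangles and large $R$,

$$q(\tau)\ge(\Delta-o(1))R^2,\qquad\text{and}\qquad q(\tau)\ge(\Delta+\kappa)R^2\ \text{ if $\tau$ is rough.} \tag{2.11}$$

For good $\tau$, the first property gives

$$F(\tau)=\sum_{\text{sides }x}\phi(x)+\lambda q(\tau)+r(\tau), \tag{2.12}$$

where $r(\tau)$ is the sum of $J$ over cycles in $\Gamma_\tau$ that start at $0$ and have length at least $2.4R$. By Lemma 1(a), $|r(\tau)|\le\gamma e^{-2.16R}=o(\lambda)$. Trying a lattice triangle within $O(1)$ of $(R+\sqrt R)\tau_0$, we obtain

$$\lambda\le f\le(\Delta+o(1))\lambda R^2. \tag{2.13}$$

Next we study the triangles that nearly minimize $F$. Consider displacements of the two base vertices by lattice vectors $y_+=(u_+,v_+)$ and $y_-=(u_-,-v_-)$. For $y=(y_+,y_-)$ put

$$\xi_\pm=Pu_\pm+Qv_\pm,\qquad \xi_0=P_0(v_++v_-),\qquad \ell=\frac B4(u_++u_-)+\frac W2(v_++v_-).$$

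These are the first order changes in the lengths of the three sides and in $q/R$.

**Lemma 5.** *Let $\lambda\to0$ along a sequence, and let $\tau$ be admissible good lattice triangles with $F(\tau)\le f+o(\lambda R)$. After passing to a subsequence and applying translations and a lattice symmetry, $\tau$ has vertices $0,x_+,x_-$ with $x_\pm/R\to e_\pm$. With $x_0=x_+-x_-$, the limits $A_i=\lim\phi(x_i)/(\lambda R)$ exist and are positive and finite for $i=+,-,0$. They satisfy*

$$\Phi(y):=\sum_iA_i(e^{-2\xi_i}-1)+\ell\ \ge\ 0\quad\text{for all }y, \tag{2.14}$$

$$|\log(A_+/A_-)|\le2\zeta, \tag{2.15}$$

$$\frac{2W-B}{4(e^{2P_0}-1)}\le A_0\le\frac{2W+B}{4(1-e^{-2P_0})}. \tag{2.16}$$

**Proof:** By (2.13), $q(\tau)\le(\Delta+o(1))R^2$. Lemma 4 shows that any limit of $\tau/R$ is optimal or flat, and it cannot be flat because $\tau$ is good. This gives the first claim.

For fixed $y$ the displaced triangle $\tau_y$ is good, and $F(\tau_y)\ge f$. By (2.5) and (2.12),

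$$-o(1)\le\frac{F(\tau_y)-F(\tau)}{\lambda R}=\sum_i\frac{\phi(x_i)}{\lambda R}\big(e^{-2\xi_i}-1+o(1)\big)+\ell+o(1).$$

The choice $u_\pm=v_\pm=1$ makes all three $\xi_i$ positive, and shows that the ratios $\phi(x_i)/(\lambda R)$ are bounded. Passing to a subsequence gives finite limits $A_i\ge0$ and (2.14).

Take $(u_+,v_+)=-(u_-,v_-)=\pm(u_*,v_*)$. Then $\xi_+=-\xi_-=\pm\zeta$ and $\xi_0=\ell=0$. In this case (2.14) says that $A_+\le e^{2\zeta}A_-$ and $A_-\le e^{2\zeta}A_+$. The choice $u_\pm=-2$, $v_\pm=0$ gives $(A_++A_-)(e^{4P}-1)\ge B$. So $A_\pm>0$ and (2.15) holds.

Finally take $y_-=0$ and $(u_+,v_+)=(1,\pm1)$. In both cases $\xi_+>0$, so the $A_+$ term is negative and can be dropped from (2.14). What remains is (2.16). ∎

The following lemma is the reason for phase separation.

**Lemma 6.** *There is $c>0$ such that the following holds for small $\lambda$. If two admissible good lattice triangles $\tau,\tau'$ lie on opposite sides of a common side and do not form a parallelogram, then*

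$$F(\tau)+F(\tau')\ge2f+c\lambda R.$$

**Proof:** If not, there is a sequence $\lambda\to0$ along which both triangles satisfy the hypothesis of Lemma 5. Reflect $\tau'$ through the midpoint of the common side. This does not change $F(\tau')$. Now $\tau'$ is obtained from $\tau$ by a nonzero displacement of one vertex.

Normalize $\tau$ as in Lemma 5. The only optimal triangle that shares a side with $\tau_0$, and lies on the same side of it, is $\tau_0$ itself. So $\tau'/R\to\tau_0$ as well, and the displacement is $o(R)$. Along a further subsequence $\tau'$ has limits $A_i'$, which also satisfy (2.15) and (2.16).

On each of the two sides that move, $\log\phi$ changes by $O(1)$. The gradients of $m$ on these sides are linearly independent in the limit, so (2.5) shows that the displacement is bounded. We may therefore assume that $\tau'$ is a translate of $\tau_y$ for a fixed $y\ne0$. Then $A_i'=A_ie^{-2\xi_i}$, and $\Phi(y)=0$ because $F(\tau')-F(\tau)=o(\lambda R)$.

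Applying (2.15) to both triangles gives

$$|\xi_+-\xi_-|\le2\zeta<2Q. \tag{2.17}$$

The ratio of the two bounds in (2.16) is $e^{2P_0}(2W+B)/(2W-B)<e^{4P_0}$. Hence $|\xi_0|<2P_0$, that is,

$$|v_++v_-|\le1. \tag{2.18}$$

Suppose that a base vertex moved, say $y_-=0$. Then $|v_+|\le1$ by (2.18). Since $y_+\ne0$ and $u_+\equiv v_+\pmod2$, we have $u_+\ne0$. Therefore $|\xi_+|\ge P-Q>2Q$, while $\xi_-=0$. This contradicts (2.17).

Suppose instead that the apex moved, so that $y_+=y_-=(u,v)$. Then $\xi_+-\xi_-=2Qv$, and (2.17) forces $v=0$. So $u=2j$ with $j\ne0$. With $A=A_++A_-$, the equation $\Phi(y)=0$ reads $Bj=A(1-e^{-4jP})$. Now use the two displacements $y_+=y_-=(j,\pm j)$ in (2.14) and add the results:

$$0\le2A(e^{-2jP}\cosh2jQ-1)+Bj=2Ae^{-2jP}(\cosh2jQ-\cosh2jP).$$

The right side is negative because $Q<P$. This is again a contradiction. ∎

We can now prove the main inequality. Let $X$ be a configuration invariant under $L\mathbb Z^2$, with $N(X)$ ions in the square $\Lambda$. All counts and sums below are per period. Let $E(X)$ be the sum of $J$ over cycles in $X$ that start in $\Lambda$, and put

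$$\Psi(X)=E(X)+\lambda L^2-fN(X).$$

A triangle in a triangulation is *perfect* if it is good and forms a parallelogram with each of its three neighbors. Triangles connected to each other across sides of perfect triangles belong to the triangulation of a single translate of a sublattice.

**Theorem 2.** *There is $\lambda_0>0$ such that the following holds for $\lambda\le\lambda_0$ and $L\ge100R$. For every $L$-periodic $X$ there is an $L$-periodic configuration $X^*$, triangulated by admissible triangles, such that*

$$\Psi(X)\ge\frac\lambda2D+\lambda M+\frac14\sum_{\tau\ \mathrm{good}}(F(\tau)-f). \tag{2.19}$$

*Here $D$ is the number of sites where $X$ and $X^*$ differ, and $M$ is the number of triangles that are not perfect.*

**Proof:** All error terms in this proof are uniform in $X$ and $L$.

Call two ions *close* if their distance is less than $R-\sqrt R$. First delete the set $Y$ of all ions that are close to another ion. The terms that disappear from $E$ are of three kinds.

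- The pair terms are positive. There are at least $|Y|/2$ close pairs, and by Lemma 2 each has $\phi\ge\lambda e^{\sqrt R}$.
- Cycles with $k\ge3$ and a close step have a close shortest step. By Lemma 1(b) they cancel at most half the energy of the close pairs.
- The other cycles with $k\ge3$ have length at least $3(R-\sqrt R)$. By Lemma 1(a) they contribute $o(\lambda)|Y|$.

So $E$ decreases by at least $(\frac14\lambda e^{\sqrt R}-o(\lambda))|Y|$. By (2.13), $\Psi$ decreases by at least $\lambda|Y|$.

Next, as long as some site is at distance at least $R+\sqrt R$ from all ions, add an ion there and at its periodic images. By Lemmas 1(a) and 2, each addition changes $E$ by $o(\lambda)$. Since $f\ge\lambda$, it lowers $\Psi$ by at least $\lambda/2$. Call the final configuration $X^*$. Then

$$\Psi(X)\ge\Psi(X^*)+\frac\lambda2D. \tag{2.20}$$

There are no close pairs in $X^*$, and every empty circle has radius at most $R+\sqrt R+O(1)$. So its Delaunay triangles are admissible. By Euler's formula there are $2N(X^*)$ of them, and $\sum_\tau q(\tau)=2L^2$. Hence

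$$\Psi(X^*)=E(X^*)+\frac12\sum_\tau(\lambda q(\tau)-f). \tag{2.21}$$

Let $r(x)$ be the sum of $J$ over cycles in $X^*$ that start at $x$ and have length at least $2.4R$. Every shorter cycle has $k=2$, and so has positive weight. These shorter cycles include the sides of the good triangles, and each side belongs to two triangles. Therefore

$$E(X^*)\ge\frac12\sum_{\tau\ \mathrm{good}}\ \sum_{\text{sides }x}\phi(x)+\sum_{x\in X^*}r(x). \tag{2.22}$$

We claim that

$$\sum_{x\in X^*}r(x)=\frac12\sum_{\tau\ \mathrm{good}}r(\tau)+o(\lambda)M. \tag{2.23}$$

To see this, compare $r(x)$ with $\frac16\sum r(\tau)$, summed over the good triangles with vertex $x$. Let $d$ be the distance from $x$ to the union of the imperfect triangles.

If $d>0$, there are six triangles at $x$, and all generate the same $\Gamma_\tau$. Moreover $X^*$ agrees with $x+\Gamma_\tau$ in the open disc of radius $d$ about $x$. A cycle from $x$ that leaves this disc has length at least $2d$. By Lemma 1(a), the two quantities differ by $O(e^{-0.9\max(2.4R,\,2d)})$. The same bound holds when $d=0$, since the number of good triangles at a vertex is bounded.

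The number of ions with $d\le j$ is $O(M(j+R)^2)$. So the total difference is at most $M$ times $e^{-2.16R}$ times a polynomial in $R$. This proves (2.23).

Combining (2.12) with (2.21)–(2.23), we obtain

$$\Psi(X^*)\ge\frac12\sum_{\tau\ \mathrm{good}}(F(\tau)-f)+\frac12\sum_{\tau\ \mathrm{not\ good}}(\lambda q(\tau)-f)-o(\lambda)M. \tag{2.24}$$

Let $M_1$ be the number of triangles that are not good. Each nearly flat triangle has a rough neighbor, so at least $M_1/4$ triangles are rough. By (2.11) and (2.13), the second sum in (2.24) is at least $(\kappa/4-o(1))\lambda R^2M_1$.

Let $M_2$ be the number of good triangles that have a good neighbor with which they do not form a parallelogram. There are at least $M_2/2$ such pairs, and a triangle is in at most three of them. By Lemma 6, the first sum in (2.24) is at least $c\lambda RM_2/6$. We use this bound for half of that sum.

Since $M\le4M_1+M_2$ and $R$ is large, (2.24) and (2.20) give (2.19). ∎

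Theorem 1 now follows by comparison with a trial configuration.

**Proof of Theorem 1:** Let $\Gamma$ be a minimizer in (2.10) for some $\lambda\le\lambda_0$. Apply Theorem 2 to $X=\Gamma$, with $L$ a large multiple of $q(\Gamma)$. Since $\Psi(\Gamma)=0$, we get $D=M=0$. So every minimizer is generated by an admissible good triangle. By Lemma 5 its index is $(\Delta+o(1))R^2$ as $\lambda\to0$.

Let $\mathcal N$ be the set of indices of minimizers for $0<\lambda\le\lambda_0$. It is unbounded, hence infinite. We check that it has density zero.

Consider all minimizers with $R\in[j,j+1]$, where $j$ is a large integer. Lemma 5 applies to any sequence of them. So, uniformly and up to symmetries, they are generated by triangles $0,x_+,x_-$ with

$$x_\pm=je_\pm+o(j),\qquad \log\phi(x_i)=-2j+\log j+O(1).$$

The $v$ coordinate of $x_++x_-$ takes $o(j)$ values. Two triangles with the same value differ by a displacement $y=o(j)$ with $v_+=v_-$. On such displacements the map $y\mapsto(\xi_+,\xi_-,\xi_0)$ is injective. By (2.5), $\xi_i=O(1)+o(|y|)$, so $y=O(1)$.

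There are thus $o(j)$ minimizers with $R\in[j,j+1]$. Their indices are asymptotic to $\Delta j^2$. Summing over $j$ shows that $\mathcal N$ has $o(n)$ elements below $n$.

Locally $f(\lambda)$ is the minimum of finitely many linear functions, and it is concave. Its one-sided derivatives are the smallest and largest indices $q_-(\lambda)$ and $q_+(\lambda)$ of minimizers. These tend to infinity as $\lambda\to0$. Put $\rho_0=1/q_+(\lambda_0)$. For $\rho<\rho_0$ we can choose $\lambda\le\lambda_0$ with

$$q_-(\lambda)\le1/\rho\le q_+(\lambda).$$

If $1/\rho\in\mathcal N$, we choose $\lambda$ so that some minimizer has index $1/\rho$. Let $\mathcal L$ be the finite set of minimizers at this $\lambda$. From here on $\lambda$ is fixed, and constants may depend on it. We may assume $L\ge100R$, since smaller squares are covered by increasing $C$.

For $X\subset\Lambda$ with $N$ ions, let $H_\Lambda(X)$ be the sum of the $N$ lowest one-electron eigenvalues in $\Lambda$. Cutting the bonds that leave $\Lambda$, and adding periodic bonds if required, changes $T$ by an operator of trace norm $O(L)$. Hence $H_\Lambda(X)=H(X)+O(L)$.

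Extend $X$ periodically. By Lemma 1(a), the cycles that start in $\Lambda$ and leave it contribute $O(L)$. So, uniformly in $X$,

$$H_\Lambda(X)=(f-z_0)N-\lambda L^2+\Psi(X)+O(L). \tag{2.25}$$

For the trial configuration, fill two complementary rectangles in $\Lambda$ with members of $\mathcal L$ of indices $q_-$ and $q_+$. Place the dividing line so that there are $N+O(L)$ ions, and then add or remove $O(L)$ ions to get exactly $N$. Both sublattices satisfy $e(\Gamma)+\lambda q(\Gamma)=f$, so Lemma 1(a) gives $\Psi=O(L)$.

By (2.25), every ground state has $\Psi=O(L)$. Since $\Psi\ge0$ always, the infinite volume ground state energy per site is $(f-z_0)\rho-\lambda$.

Apply Theorem 2 to a ground state $X$. Up to translation there are finitely many good lattice triangles, so the positive values of $F(\tau)-f$ are bounded away from zero. Thus (2.19) shows that there are $O(L)$ defects. Here a defect is a site where $X$ and $X^*$ differ, an imperfect triangle, or a good triangle with $F(\tau)>f$.

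Let $\Lambda_0$ be the set of sites of $\Lambda$ within distance $10R+K$ of a defect. It has $O(L)$ sites. A bond between two sites of $\Lambda\setminus\Lambda_0$ has a neighborhood that meets only perfect triangles with $F(\tau)=f$. So on each connected component, $X$ agrees with one translate of one member of $\mathcal L$. This proves (a).

Let $V_\Gamma$ be the number of sites in the components that carry $\Gamma\in\mathcal L$. The total boundary of the components is $O(L)$, so

$$\sum_\Gamma V_\Gamma=L^2+O(L),\qquad\sum_\Gamma V_\Gamma\Big(\frac1{q(\Gamma)}-\rho\Big)=O(L).$$

If $1/\rho\notin\mathcal N$, none of the finitely many coefficients $1/q(\Gamma)-\rho$ vanishes. The two relations then force the terms of each sign to account for a positive fraction of $L^2$, up to $O(L)$ sites. This is the first part of (b).

Finally let $X$ be periodic with density $\rho$, and let $L$ be a large multiple of its period. By (2.25), its infinite volume energy per site exceeds the ground state energy per site by $\Psi(X)/L^2$. By (2.19), this excess can vanish only if $X$ is a translate of a member of $\mathcal L$. Conversely, it vanishes for every member of $\mathcal L$ of density $\rho$. This completes the proof of (b) and proves (c). ∎

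## References

[1] F. Aurenhammer, R. Klein, D.-T. Lee, *Voronoi Diagrams and Delaunay Triangulations*, Chapter 7. World Scientific (2013).

[2] U. Brandt, R. Schmidt, Ground state properties of a spinless Falicov-Kimball model. *Z. Phys. B* **67**, 43 (1986).

[3] H.-C. Chang, L.-C. Wang, A simple proof of Thue's theorem on circle packing. arXiv:1009.4322.

[4] J. K. Freericks, E. H. Lieb, D. Ueltschi, Segregation in the Falicov-Kimball model. *Commun. Math. Phys.* **227**, 243 (2002).

[5] C. Gruber, J. Jedrzejewski, P. Lemberger, Ground states of the spinless Falicov-Kimball model. II. *J. Stat. Phys.* **66**, 913 (1992).

[6] C. Gruber, D. Ueltschi, The Falicov-Kimball model. arXiv:math-ph/0502041.

[7] K. Haller, Ground state properties of the neutral Falicov-Kimball model. *Commun. Math. Phys.* **210**, 703 (2000).

[8] K. Haller, T. Kennedy, Periodic ground states in the neutral Falicov-Kimball model in two dimensions. *J. Stat. Phys.* **102**, 15 (2001).

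[9] T. Kennedy, Some rigorous results on the ground states of the Falicov-Kimball model. *Rev. Math. Phys.* **6**, 901 (1994).

[10] T. Kennedy, Phase separation in the neutral Falicov-Kimball model. *J. Stat. Phys.* **91**, 829 (1998).

[11] T. Kennedy, E. H. Lieb, An itinerant electron model with crystalline or magnetic long range order. *Physica* **138A**, 320 (1986).

[12] P. Lemberger, Segregation in the Falicov-Kimball model. *J. Phys. A* **25**, 715 (1992).

[13] H. Martini, K. J. Swanepoel, G. Weiß, The geometry of Minkowski spaces, a survey. Part I. *Expo. Math.* **19**, 97 (2001).

[14] A. Mazel, I. Stuhl, Y. Suhov, High-density hard-core model on $\mathbb Z^2$ and norm equations in ring $\mathbb Z[\sqrt[6]{-1}]$. arXiv:1909.11648.

[15] E. Michta, G. Slade, Asymptotic behaviour of the lattice Green function. arXiv:2101.04717.

[16] C. A. Rogers, The closest packing of convex two-dimensional domains. *Acta Math.* **86**, 309 (1951).

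[17] G. I. Watson, Repulsive particles on a two-dimensional lattice. arXiv:cond-mat/9608155.
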